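\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\s{\sigma}
\def\om{\omega}
\def\l{\lambda}
\def\a{\alpha}
\def\g{\gamma}
\def\G{\Gamma}

\title{Positive Schubert calculus is not toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
Abstract: A toric degeneration of a flag variety turns Schubert cycles into sums of
faces of a polytope. We prove that no toric degeneration makes this calculus positive
if the Dynkin diagram contains $A_3$: some Schubert class of codimension at most two
is not given by nonnegative balanced weights on the faces. If the Schubert divisors of
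$SL_n/B$ are given by such weights, as they are on the Gelfand-Zetlin polytope, then
only an exponentially small proportion of the Schubert classes are. We also prove,
without reference to degenerations, that no effective integral tropical fans in
$\R^{\dim G/B}$ have the intersection numbers of the Schubert classes. Positive
degenerations do exist in rank at most two.}

\section{Introduction}

Let $G$ be a connected semisimple complex group, and $X=G/B$ its flag variety, of
dimension $d$. This paper asks whether Schubert calculus on $X$ can be carried out with
nonnegative numbers attached to the faces of a convex polytope, as is done for toric
varieties. For $SL_n$ with $n\ge4$, and for all other simple groups with five exceptions,
we show that it cannot, whichever toric degeneration supplies the polytope, as soon as
the group is not of type $A_1$ or $A_2$. More precisely, the only simple types not
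excluded are $A_1$, $A_2$, $B_2=C_2$, $G_2$, $B_3$, $C_3$ and $F_4$.

Recall that the Schubert varieties $X_w=\overline{BwB/B}$, for $w$ in the Weyl group $W$,
give a basis of the homology of $X$. The {\em Schubert class} $\s_w$ is the element of
the dual basis. It has codimension $\ell(w)$, and the divisors $\s_{s_i}$ are identified
with the fundamental weights $\om_i$. All intersection numbers of Schubert classes are
nonnegative.

Kiritchenko \cite{K} assigned faces of the Gelfand-Zetlin polytope to Schubert cycles,
read the Chevalley formula off the polytope, and multiplied Schubert cycles for $SL_3$
by intersecting faces. Kiritchenko, Smirnov and Timorin \cite{KST} developed this
calculus for $SL_n$, with a positive rule for the structure constants as one of the aims.
The sums of faces that occur are the limits of Schubert varieties in a toric degeneration,
as described by Kogan and Miller \cite{KM}. The calculus has since been carried over to
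string polytopes \cite{Fuj} and to $K$-theory \cite{MS}. There are now many other toric
degenerations to choose from \cite{Cal,And,FFL,GHKK}, so one may hope that some of them
explain positivity even if the Gelfand-Zetlin degeneration does not.

We make this hope precise as follows. Suppose that $X$ degenerates to the toric variety
of a polytope $Q$. The limit of a $k$-cycle on $X$ is a combination of $k$-dimensional
faces of $Q$, defined up to the usual linear relations. A {\em Minkowski weight} is a
function on the $k$-dimensional faces that respects these relations. We say that $\s_w$
is {\em positive} in the degeneration if there is a nonnegative Minkowski weight $c_w$
whose value on the limit of any cycle $\xi$ equals $\langle\s_w,\xi\rangle$. In that case
$$\int_X\s_u\s_v\s_w=\sum_\G c_w(\G),$$
where $\G$ runs, with multiplicities, over the faces in the limit of a Richardson variety
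of class $\s_u\s_v$. The degeneration is {\em positive} if every $\s_w$ is. The Schubert
divisors are positive on the Gelfand-Zetlin polytope. Their weights are lattice lengths
of edges, and multiplying by them gives the integral distances used in \cite{K}.

\begin{thm}\label{t.main}
Suppose that the Dynkin diagram of $G$ has a subdiagram of type $A_3$. Then in every toric
degeneration of $X$, some Schubert class of codimension one or two is not positive.
If $G=SL_n$ and all Schubert divisors are positive, then at most
$(23/24)^{\lfloor n/4\rfloor}\,n!$ of the $n!$ Schubert classes are positive.
\end{thm}

The degeneration need not be equivariant, and its special fiber need not be normal or
reduced. Theorem \ref{t.precise} says which classes fail. Geometrically, the first
assertion means that the cone of effective curves or the cone of effective surfaces
grows in every toric degeneration (Corollary \ref{c.cone}).

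Nonnegative integer Minkowski weights are the same as effective tropical fans. For these,
the obstruction does not depend on a degeneration at all.

\begin{thm}\label{t.integral}
Suppose that the Dynkin diagram of $G$ has a subdiagram of type $A_3$. There is no complete
rational fan in $\R^d$ that carries nonnegative integer Minkowski weights $c_w$ of
codimension $\ell(w)$, for $w\in W$, such that
$$\deg(c_{w_1}\cdots c_{w_r})=\int_X\s_{w_1}\cdots\s_{w_r}$$
whenever $\ell(w_1)+\dots+\ell(w_r)=d$.
\end{thm}

Both theorems come from the Grassmannian of lines in $\P^3$. Its two families of planes
each have self-intersection one, and their product is zero. We show that if two
nonnegative weights have the same vanishing properties, then one of them is a sum of
nonnegative weights of square zero (Proposition \ref{p.split}). The tools are the toric
intersection theory of Fulton and Sturmfels \cite{FS}, the use of the diagonal to compute
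products as in \cite{FMSS}, and the Klein correspondence.

If all simple factors of $G$ have rank at most two, then a positive degeneration exists
(Proposition \ref{p.ranktwo}). So the existence question is settled for all simple groups
except those of types $B_3$, $C_3$ and $F_4$, which we have not been able to decide.
The theorems do not exclude rules that use a complex of several polytopes, or rules in
which the contribution of a face depends on $u$ and $v$. In particular, they are
compatible with the recent positive rules of Spink and Tewari \cite{ST}, Lam \cite{Lam},
and Hodges and Yin \cite{HY}. The last of these is tropical in nature, but its labels
depend on all three Schubert classes at once.

Section \ref{s.prelim} collects the facts we need about Minkowski weights and
degenerations. In Section \ref{s.main}, we relate weights to Schubert classes and deduce
both theorems from Proposition \ref{p.split}. Section \ref{s.example} exhibits the failure
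of positivity on the Gelfand-Zetlin polytope for $SL_4$. Proposition \ref{p.split} is
proved in Section \ref{s.proof}.

\section{Minkowski weights and toric degenerations}\label{s.prelim}

Chow groups and weights have rational coefficients unless stated otherwise. Real weights
would give the same notion of positivity, since the admissible $c_w$ form a rational
polyhedron.

\subsection{Minkowski weights}
Let $N$ be a lattice of rank $d$ with dual $M$. Let $\Sigma$ be a projective fan in $N_\R$,
and $Y$ its toric variety. A {\em weight of codimension $k$} is a function $c$ on the cones
of codimension $k$ that is {\em balanced}: for every cone $\tau$ of codimension $k+1$,
$$\sum_{\g\supset\tau}c(\g)\,n_{\g,\tau}=0.$$
Here $n_{\g,\tau}$ is the primitive generator of the image of $\g$ in
$N/(N\cap\operatorname{span}\tau)$. If $\Sigma$ is the normal fan of a polytope, then $\g$
corresponds to a $k$-dimensional face parallel to $\g^\perp\subset M_\R$. We call the
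subspaces $\g^\perp$ with $c(\g)\ne0$ the {\em directions} of $c$.

We use the following results of \cite{FMSS,FS}. The weights of codimension $k$ form the
space dual to $A_k(Y)$, and this space is the operational Chow group $A^k(Y)$. Thus weights
form a ring, and integer weights form a subring. Refining the fan preserves products and
degrees. Every effective cycle on $Y$ is equivalent to a nonnegative combination of orbit
closures, so a weight is nonnegative if and only if it is nonnegative on all effective
cycles. Products are given by the fan displacement rule, which shows that a product of
nonnegative weights is nonnegative. When the codimensions add up to $d$, the rule reads
\begin{equation}\label{e.displace}
\deg(c_1\cdots c_r)=\sum\Big[M:\bigoplus_i(M\cap\g_i^\perp)\Big]\,c_1(\g_1)\cdots c_r(\g_r).
\end{equation}
Here $v_1,\dots,v_r\in N_\R$ are any generic vectors, and the sum is over the tuples of
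cones with $\bigcap_i(\g_i+v_i)\ne\emptyset$. By genericity, the subspaces $\g_i^\perp$ of
such a tuple are independent, that is, their sum is direct.

\begin{lemma}\label{l.vanish}
A product of nonnegative weights $c_1,\dots,c_r$ is nonzero if and only if one can choose
independent directions, one for each $c_i$.
\end{lemma}
\begin{proof}
Let $H$ be the weight of an ample divisor. Its directions span $M_\R$. Given independent
directions of the $c_i$, complete them by $k$ directions of $H$ to a decomposition of
$M_\R$. Displace the corresponding cones so that their relative interiors have a common
point. They are transverse, so this persists under a small generic perturbation. Then
\eqref{e.displace} gives $\deg(c_1\cdots c_rH^k)>0$.

In particular, every nonzero nonnegative weight has positive degree against a power of $H$.
So if $c_1\cdots c_r\neq0$, then \eqref{e.displace} for $c_1\cdots c_rH^k$ has a nonzero
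term, and this term provides the directions.
\end{proof}

\subsection{Divisors and their fibers}\label{ss.fibers}
Let $D$ be a nonnegative weight of codimension one, and $M_D\subset M_\R$ the span of its
directions. By Lemma \ref{l.vanish}, $D^k\ne0$ exactly when $k\le\dim M_D$. More generally,
for a nonnegative weight $c$,
\begin{equation}\label{e.power}
cD^k=0\iff\dim\,(\a+M_D)/\a<k\ \text{ for every direction $\a$ of $c$.}
\end{equation}
In particular, $cD=0$ if and only if $c$ is supported in $M_D^\perp$.

The weight $D$ is the class of a nef $\Q$-Cartier divisor, whose polytope spans an affine
space parallel to $M_D$. Let $\varphi$ be the morphism from $Y$ onto the toric variety of
this polytope. The cones of $\Sigma$ lying in $M_D^\perp$ form a complete fan $\Sigma'$ in
that subspace. Its toric variety $Y'$ is the fiber of $\varphi$ over the identity of the
torus, and all fibers over the torus are translates of $Y'$. Denote the inclusion by
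$\iota:Y'\to Y$. The pullback $\iota^*$ preserves nonnegativity and integrality.

A weight $c$ supported in $M_D^\perp$ can be regarded as a weight $c'$ on $\Sigma'$. For
any weight $b$ of complementary codimension we have the projection formula
\begin{equation}\label{e.projection}
\deg(cb)=\deg(c'\,\iota^*b).
\end{equation}
Indeed, after refining $\Sigma$ we may assume that $Y$ is smooth, so that $b$ is a
polynomial in divisors. The product of $c$ with a divisor is computed from the restriction
of the support function of the divisor to the support of $c$ (see \cite{AR}), and this
computation is the same in $\Sigma$ and in $\Sigma'$.

\subsection{Toric degenerations}
Put $R=\C[[t]]$ and $K=\C((t))$. By a {\em toric degeneration} of a smooth projective
variety $Z$ we mean a flat projective $R$-scheme $\X$ with generic fiber $Z_K$, together
with a finite surjective morphism
$$\psi:(\X_0)_{\rm red}\to Y$$
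from the reduced special fiber to a normal projective toric variety $Y$.

In the usual situation, $\X_0=Y$ and $\psi$ is the identity. The definition also covers
the case where $(\X_0)_{\rm red}$ is a non-normal closure of a torus orbit in a projective
space. In that case let $Y$ be the normalization. For a sufficiently divisible $r$, the
$r$-th power map of the torus extends to the required morphism $\psi$. We use the wider
definition because it is inherited by fibers (Lemma \ref{l.fiber}).

Specialization of cycles \cite[Section 20.3]{Ful}, followed by $\psi_*$, gives a map
$$s:A_*(Z)\to A_*(Y).$$
It takes effective classes to effective classes. We have $s[Z]=m[Y]$ for a positive
integer $m$, and $m=1$ if $\X_0=Y$. Replacing $t$ by a root of $t$ changes neither $\X_0$
nor $s$.

\section{Correspondence between the Schubert classes and the weights on faces}
\label{s.main}

\subsection{From weights to cohomology}
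Let $Z$ be a smooth projective variety paved by affine spaces, for instance a flag variety.
Then $A^*(Z)$ is dual to $A_*(Z)$, and $A_*(Z\times Z)=A_*(Z)\otimes A_*(Z)$. Given a toric
degeneration of $Z$, define
$$\theta:A^*(Y)\to A^*(Z),\qquad\langle\theta(c),\xi\rangle=\langle c,s(\xi)\rangle.$$
We call $c$ a {\em lift} of $\theta(c)$. Thus a Schubert class is positive if it has a
nonnegative lift.

\begin{lemma}\label{l.ring}
The map $\theta$ is a ring homomorphism, and $\int_Z\theta(c)=m\deg c$ in top degree.
If $c$ is nonnegative and nonzero, then $\theta(c)\ne0$. If moreover $Z$ is a flag variety,
then $\theta(c)$ is a nonnegative combination of Schubert classes.
\end{lemma}
\begin{proof}
Write $\delta$ for diagonal embeddings. For $\xi\in A_*(Z)$, write
$\delta_*\xi=\sum_i\xi_i'\times\xi_i''$. Specialization commutes with proper pushforward.
It also commutes with exterior products, because a product of flat $R$-schemes is flat.
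Specializing in $\X\times_R\X$ and applying $(\psi\times\psi)_*$, we get
$\delta_*s(\xi)=\sum_is(\xi'_i)\times s(\xi''_i)$. Hence for weights $a$ and $b$,
$$\langle ab,s(\xi)\rangle=\sum_i\langle a,s(\xi_i')\rangle\langle b,s(\xi_i'')\rangle
=\langle\theta(a)\theta(b),\xi\rangle.$$
So $\theta$ is multiplicative. We have $\theta(1)=1$ because $s$ preserves the degree of a
point, and the formula in top degree follows from $s[Z]=m[Y]$.

If $c$ is nonnegative and nonzero, then $\deg(cH^k)>0$ for an ample $H$ and the appropriate
$k$. So $\theta(c)\theta(H)^k\ne0$. Finally, the coefficient of $\s_w$ in $\theta(c)$ is
the value of $c$ on the effective class $s[X_w]$.
\end{proof}

In particular, a product of nonnegative weights vanishes if and only if its image under
$\theta$ does.

\subsection{The flag variety for $SL_4$}
The following proposition will be proved in Section \ref{s.proof}.

\begin{prop}\label{p.split}
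Let $a$, $b$ and $D$ be nonnegative weights on $\Sigma$ of codimensions $2$, $2$ and $1$.
Suppose that
\begin{equation}\label{e.pattern}
D^4\ne0,\qquad D^5=0,\qquad aD^3=bD^3=0,\qquad ab=0.
\end{equation}
Then $a$ or $b$ is a sum of nonnegative weights on $\Sigma$, each of which has square zero.
If $a$ and $b$ are integer weights, the summands can be chosen to be integer weights.
\end{prop}

Let $F=SL_4/B$. It is a $\P^1\times\P^1$-bundle over the four-dimensional Grassmannian
$Gr(2,4)$. The class $\om_2$ is pulled back from the hyperplane class of $Gr(2,4)$, and
$\s_{s_1s_2}$ and $\s_{s_3s_2}$ are pulled back from its two classes of planes. Hence
$\s_{s_1s_2}$, $\s_{s_3s_2}$ and $\om_2$ satisfy the relations \eqref{e.pattern} in place
of $a$, $b$ and $D$. Moreover,
\begin{equation}\label{e.one}
\int_F\s_{s_1s_2}^2\,\om_1\om_3=\int_F\s_{s_3s_2}^2\,\om_1\om_3=1.
\end{equation}

\begin{lemma}\label{l.SL4}
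There is no toric degeneration of $F$ in which $\om_2$, $\s_{s_1s_2}$ and $\s_{s_3s_2}$
are all positive.
\end{lemma}
\begin{proof}
By Lemma \ref{l.ring}, nonnegative lifts of these classes satisfy \eqref{e.pattern}. So the
lift of one of the two classes of codimension two, call this class $\s$, is a sum
$\sum_k b_k$ with $b_k\ge0$ and $b_k^2=0$. The classes $\theta(b_k)$ are nonnegative
combinations of Schubert classes, and they add up to the single Schubert class $\s$. Hence
$\theta(b_k)=t_k\s$ with $\sum t_k=1$. But $t_k^2\s^2=\theta(b_k^2)=0$, and $\s^2\ne0$ by
\eqref{e.one}. So all $t_k$ vanish, a contradiction.
\end{proof}

The same proof applies to degenerations of $Gr(2,4)$ itself.

\subsection{Arbitrary groups}
Number the simple roots so that $I=\{1,2,3\}$ is a subdiagram of type $A_3$ with middle
node $2$. Let $P\supset B$ be the corresponding parabolic subgroup, and $\pi:X\to G/P$ the
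projection. Its fiber $P/B$ is $F$, and we write $i:F\to X$ for the inclusion. For
$y\in W_I$, the class $\s_y$ restricts to the Schubert class of $F$ with the same name.
The class
$$\eta=\sum_{j\notin I}\om_j$$
is the pullback of a very ample class on $G/P$, which has dimension $d-6$. Every $w\in W$
factors uniquely as $w=w^Iw_I$, where $w_I\in W_I$ and $w^I$ is the shortest element of
$wW_I$.

\begin{lemma}\label{l.fiber}
Take a toric degeneration of $X$ in which all $\om_j$ are positive. Then $F$ has a toric
degeneration in which $\om_2$ is positive, and in which $\s_{w_I}$ is positive for every
$w$ such that $\s_w$ is positive.
\end{lemma}
\begin{proof}
Choose nonnegative lifts $D_j$ of the $\om_j$, and put $E=\sum_{j\notin I}D_j$. Then
$\theta(E)=\eta$, so $\dim M_E=d-6$. Apply Subsection \ref{ss.fibers} to $E$. We get a
morphism $\varphi$ and a six-dimensional toric variety $Y'$ with fan $\Sigma'$.

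We first degenerate $F$. Choose a closed point of $\X_0$ whose image under $\psi$ lies in
the open torus. By flatness, after extracting a root of $t$, this point is the limit of a
$K$-point of $X$. The fiber of $\pi$ through the $K$-point is $gF_K$ for some $g\in G(K)$.
Let $\F$ be its closure in $\X$. The special fiber $\F_0$ has pure dimension six, and it is
connected by Zariski's connectedness theorem. For an ample class $H$ on $Y$,
$$\langle EH^5,\psi_*[\F_0]\rangle=\int_F\eta\,\theta(H)^5=0.$$
Each component of $\psi(\F_0)$ has dimension six and contributes a nonnegative number to
the left side. So each contribution is zero, which means that $\varphi$ contracts each
component to a point. By connectedness, $\psi(\F_0)$ lies in a single fiber of $\varphi$.
This fiber meets the open torus, so it is a translate of $Y'$. Comparing dimensions, we see
that it equals $\psi(\F_0)$.

Thus $\F$, together with $\psi$ followed by a translation, is a toric degeneration of $F$
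with toric variety $Y'$. Denote its data by $s'$, $\theta'$ and $m'$. Translations by $g$
and by the torus act trivially on Chow groups, so $\iota_*s'=s\,i_*$. Equivalently,
$$\theta'(\iota^*c)=i^*\theta(c)$$
for every weight $c$ on $\Sigma$. In particular, $\iota^*D_2$ is a nonnegative lift of
$\om_2$.

Now let $c_w$ be a nonnegative lift of $\s_w$, and put $e=d-6-\ell(w^I)$. The class $\s_w$
is represented by $\overline{B^-wB/B}$. This variety maps onto the closure of the
$e$-dimensional cell $B^-w^IP/P$. Its fibers over the cell are translates of a Schubert
variety in $F$ of class $\s_{w_I}$. Cutting by $e$ general divisors of class $\eta$, we get
$$\s_w\eta^e=q\,i_*\s_{w_I}\qquad\text{with }q>0.$$
Put $c=c_wE^e$. Then $\theta(cE)=0$, so $cE=0$. Hence $c$ is supported in $M_E^\perp$ and
defines a nonnegative weight $c'$ on $\Sigma'$, of codimension $\ell(w_I)$. Let $\mu$ be a
monomial of degree $6-\ell(w_I)$ in $D_1$, $D_2$, $D_3$. By Lemma \ref{l.ring} and
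\eqref{e.projection},
$$\frac1{m'}\int_F\theta'(c')\,i^*\theta(\mu)=\deg(c'\,\iota^*\mu)=\deg(c\mu)
=\frac qm\int_F\s_{w_I}\,i^*\theta(\mu).$$
The ring $A^*(F)$ is generated by $\om_1$, $\om_2$, $\om_3$. By Poincar\'e duality,
$\theta'(c')$ is therefore a positive multiple of $\s_{w_I}$.
\end{proof}

\begin{thm}\label{t.precise}
Take a toric degeneration of $X$ in which all Schubert divisors are positive. For every
subdiagram $I=\{1,2,3\}$ of type $A_3$, there is an element $y\in\{s_1s_2,\,s_3s_2\}$ such
that no class $\s_w$ with $w_I=y$ is positive.
\end{thm}
\begin{proof}
Otherwise Lemma \ref{l.fiber} gives a degeneration of $F$ that contradicts
Lemma \ref{l.SL4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For the first assertion, take $w=y$ in Theorem \ref{t.precise}. For the second, use the
subdiagrams $I_k=\{4k-3,4k-2,4k-1\}$ with $1\le k\le n/4$. The element $w_{I_k}\in S_4$
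records the relative order of $w(4k-3),\dots,w(4k)$. For a uniformly random $w\in S_n$,
these elements are independent and uniformly distributed. If $\s_w$ is positive, each of
them has to avoid one prescribed value out of $24$.
\end{proof}

\begin{cor}\label{c.cone}
If the Dynkin diagram of $G$ contains $A_3$, then for every toric degeneration of $X$ there
is a class $\xi$ in $A_1(X)$ or $A_2(X)$ such that $s(\xi)$ is effective but $\xi$ is not.
\end{cor}
\begin{proof}
The effective cone of $Y$ is polyhedral. By Farkas' lemma, $\s_w$ is positive if and only
if it is nonnegative on every $\xi$ for which $s(\xi)$ is effective. On the other hand,
$\s_w$ is nonnegative on all effective classes of $X$. Now apply Theorem \ref{t.main}.
\end{proof}

\subsection{Integer weights}
\begin{proof}[Proof of Theorem \ref{t.integral}]
Suppose that the $c_w$ exist. After refining the fan we may assume that it is projective.
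Put $D_j=c_{s_j}$, $H=\sum_jD_j$ and $E=\sum_{j\notin I}D_j$. The class $\om=\sum_j\om_j$
is ample, so $H^d\ne0$ and $M_H=M_\R$. By \eqref{e.power}, a monomial in the $c_w$ vanishes
if and only if its degree against the complementary power of $H$ is zero. The same test,
with $\om$ in place of $H$, applies to monomials in the $\s_w$. Hence corresponding
monomials vanish simultaneously.

It follows that $\dim M_E=d-6$. Let $\s_z=[F]$ be the pullback of the class of a point in
$G/P$. Then $c_zE=0$, so $c_z$ is a nonzero weight on the maximal cones of the complete
six-dimensional fan $\Sigma'$ in $M_E^\perp$. By balancing, it is a constant positive
integer $p$. Formula \eqref{e.projection} now gives
\begin{equation}\label{e.fiber}
p\deg(\iota^*c_{w_1}\cdots\iota^*c_{w_r})=\int_F\s_{w_1}\cdots\s_{w_r}
\end{equation}
whenever the lengths add up to six. Testing against powers of $\iota^*H$ as above, we see
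that $a=\iota^*c_{s_1s_2}$, $b=\iota^*c_{s_3s_2}$ and $D=\iota^*D_2$ satisfy
\eqref{e.pattern}.

By Proposition \ref{p.split}, one of $a$ and $b$, say $b$, is a sum of integer weights
$b_k$ of square zero. Then $b^2=2\sum_{k<l}b_kb_l$. By \eqref{e.one} and \eqref{e.fiber},
$$1=p\deg(b^2\,\iota^*D_1\,\iota^*D_3),$$
and the right side is even. This is a contradiction.
\end{proof}

\begin{remark}\em
Theorem \ref{t.integral} also applies to birational models of $X$, such as Bott--Samelson
varieties. Let $f:Z\to X$ be a birational morphism, where $Z$ is smooth, projective and
paved by affine spaces. Take a toric degeneration of $Z$ with $\X_0=Y$. Then the classes
$f^*\s_w$ cannot all have nonnegative integer lifts. Indeed, by Lemma \ref{l.ring} such
lifts would satisfy the identities in Theorem \ref{t.integral}.
\end{remark}

\subsection{Groups of small rank}
\begin{prop}\label{p.ranktwo}
If every simple factor of $G$ has rank at most two, then $X$ has a positive toric
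degeneration.
\end{prop}
\begin{proof}
Taking products, we may assume that $G$ is simple. In types $A$, $C$ and $G_2$, the algebra
$\bigoplus_\l H^0(X,L_\l)$ has a flat degeneration, compatible with the grading, to the
algebra of a saturated affine semigroup generated in the degrees $\om_j$ (see \cite{FFL},
and \cite{Gor} for $G_2$). This gives a degeneration of $X$ to a normal toric variety, in
which each $L_{\om_j}$ extends to a globally generated line bundle. So every $\om_j$ is
positive.

The cohomology of $G/P$ for a maximal parabolic subgroup $P$ has dimension at most one in
each degree. Hence the pullback of any of its Schubert classes is a positive multiple of a
power of some $\om_j$. In rank at most two, this accounts for all Schubert classes of $X$
except possibly the class of a point, which is a positive multiple of $(\sum_j\om_j)^d$.
Products of nonnegative weights are nonnegative, so Lemma \ref{l.ring} completes the proof.
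\end{proof}

\section{Example: flag variety for $SL_4(\C)$}\label{s.example}

For $\l_1<\l_2<\l_3<\l_4$, the Gelfand-Zetlin polytope is defined by
\begin{gather*}
\l_1\le x_1\le\l_2\le x_2\le\l_3\le x_3\le\l_4,\\
x_1\le y_1\le x_2\le y_2\le x_3,\qquad y_1\le z\le y_2.
\end{gather*}
Put $l_j=\l_{j+1}-\l_j$, and abbreviate $X_{s_is_j}$ to $X_{ij}$. The limit of $X_{ij}$ has
total area $l_il_j+l_j^2/2$ when $|i-j|=1$. The faces
$$\G=\{x_1=\l_1,\ x_2=\l_2,\ x_3=\l_3\},\qquad\G'=\{x_1=y_1=z=\l_1\}$$
are Gelfand-Zetlin polytopes for $SL_3$. Consider the following facets of $\G$ and $\G'$.
$$\begin{array}{ll|ll}
\text{facet of }\G&\text{area}&\text{facet of }\G'&\text{area}\\ \hline
T_1=\{y_2=\l_2\}&l_1^2/2&T_2'=\{x_3=\l_3\}&l_2^2/2\\
T_2=\{y_1=\l_2\}&l_2^2/2&T_3=\{x_2=\l_3\}&l_3^2/2\\
S=\{z=y_1\}&l_1l_2&S'=\{y_2=x_2\}&l_2l_3
\end{array}$$
By \cite{KM}, the limits of $X_{21}$ and $X_{32}$ are $T_1+S$ and $T_2'+S'$. The limits of
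$X_{12}$ and $X_{23}$ are the trapezoids $\G\cap\{y_1=\l_1\}$ and $\G'\cap\{x_2=\l_2\}$. The
linear relations among the facets of $\G$ and of $\G'$ turn these trapezoids into $T_2+S$
and $T_3+S'$.

The triangles $T_2$ and $T_2'$ are equivalent. To see this, slide $T_2$ along a prism by
raising $x_1$ to $\l_2$. Slide $T_2'$ along a prism by raising the common value
$x_1=y_1=z$ to $\l_2$. The two triangles become facets of the simplices
$$\{x_1=\l_2,\ x_3=\l_3,\ y_1=x_2\}\quad\text{and}\quad\{x_1=\l_2,\ x_3=\l_3,\ z=y_1\},$$
respectively. These simplices have a common facet. Each is a dilate of a unimodular simplex,
so all of their facets are equivalent. We obtain
\begin{align*}
s([X_{12}]+[X_{23}]-[X_{32}])&=S+T_3,\\
s([X_{32}]+[X_{21}]-[X_{12}])&=S'+T_1.
\end{align*}
So two non-effective classes have effective limits, as Corollary \ref{c.cone} predicts. Any
lift of $\s_{s_3s_2}$ takes the value $-1$ on $S+T_3$, and any lift of $\s_{s_1s_2}$ takes
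the value $-1$ on $S'+T_1$. Neither class is positive on this polytope.

\section{Geometry and combinatorics of weights of codimension two}\label{s.proof}

We now prove Proposition \ref{p.split}. We first show that the directions of one of the two
weights are very restricted. We then use balancing to split that weight.

\subsection{Directions}
By \eqref{e.pattern}, the space $V=M_D$ has dimension four. By \eqref{e.power}, all
directions of $a$ and of $b$ are planes in $V$. We say that two planes {\em meet} if their
intersection is nonzero. By Lemma \ref{l.vanish}, every direction of $a$ meets every
direction of $b$.

Planes in $V$ are the points of the Klein quadric in $\P(\Lambda^2V)$. Two distinct planes
meet if and only if their Pl\"ucker vectors are orthogonal under the wedge product. This
happens if and only if the line joining the two points lies on the quadric. Every line on
the quadric is a pencil, consisting of the planes that contain a fixed line and lie in a
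fixed three-dimensional subspace.

Let $U_a,U_b\subset\Lambda^2V$ be the spans of the Pl\"ucker vectors of the directions of
$a$ and of $b$. They are orthogonal with respect to a nondegenerate form on a
six-dimensional space. So we may assume that $\dim U_b\le3$. There are three cases.

\begin{enumerate}
\item Any two directions of $b$ meet.
\item No two distinct directions of $b$ meet.
\item Some two distinct directions of $b$ meet, and some two do not.
\end{enumerate}

In case (1), we have $b^2=0$ by Lemma \ref{l.vanish}, and there is nothing to prove. In the
other cases we use the following observation.

\medskip
\noindent$(*)$ {\em If two cones in the support of $b$ have a common facet $\tau$, then their
directions lie in the three-dimensional space $\tau^\perp$. So they meet, and they span
$\tau^\perp$ if they are distinct.}
\medskip

In case (2), it follows that all cones of the support around a given $\tau$ have the same
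direction. Hence the restriction of $b$ to the cones with any one direction is balanced.
These restrictions have square zero and add up to $b$.

\subsection{Two pencils}
In case (3), the space $\P(U_b)$ contains a line of the quadric but does not lie on the
quadric. So it is a plane, and it cuts the quadric in two lines $\ell_1$ and $\ell_2$.
These lines are distinct, since otherwise we would be in case (1). We number them so that
$\ell_1$ contains two distinct directions of $b$.

Let $\a_0$ be the plane common to the two pencils, and let $V_k\subset V$ be the
three-dimensional space that contains the planes of $\ell_k$. A plane of
$\ell_1\setminus\{\a_0\}$ never meets a plane of $\ell_2\setminus\{\a_0\}$. In particular,
no plane of $\ell_2\setminus\{\a_0\}$ lies in $V_1$. Hence
$$L_1=V_1^\perp\quad\text{and}\quad L_2=V_2^\perp$$
are distinct hyperplanes in $\a_0^\perp$. The subspace $L_1$ is rational. Balancing is not
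affected by refinement, so we may check it on a refinement of $\Sigma$ in which $L_1$ is a
union of cones. In what follows, $\tau$ denotes a cone of codimension three of this
refinement.

For a plane $\a$, let $f_\a$ be the function on $\a^\perp$ that equals $b(\g)$ on each cone
$\g$ spanning $\a^\perp$, and is zero elsewhere. It is defined away from a set of
codimension one. By $(*)$ and balancing, $f_\a$ can jump across $\tau$ only if some other
direction of $b$ spans $\tau^\perp$ together with $\a$. This has two consequences.
\begin{itemize}
\item If $\a\in\ell_1\setminus\{\a_0\}$, then $f_\a$ is constant on each half of
$\a^\perp\setminus L_1$.
\item The function $f_{\a_0}$ is constant on each of the four quadrants of
$\a_0^\perp\setminus(L_1\cup L_2)$.
\end{itemize}

Let $b'$ be the restriction of $b$ to the cones with direction in
$\ell_1\setminus\{\a_0\}$. By $(*)$, it is balanced at every $\tau\not\subset L_1$. By the
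first consequence, the vector
$$v=\sum_{\g\supset\tau}b'(\g)\,n_{\g,\tau}\in N_\R/L_1$$
is the same for all $\tau\subset L_1$. If $v=0$, put $b_1=b'$.

Suppose that $v\ne0$. A cone in the support of $b-b'$ that contains some $\tau\subset L_1$
has its direction in $V_1$, so that direction is $\a_0$. Since $b$ is balanced, $\a_0$ must
be a direction of $b$, and $v=-\kappa n$. Here $\kappa>0$, and $n$ is the primitive
generator, modulo $L_1$, of one of the two closed half-spaces into which $L_1$ divides
$\a_0^\perp$. Call this half-space $\Pi$. Balancing says that $f_{\a_0}$ increases by
exactly $\kappa$ whenever we cross $L_1$ into $\Pi$. Both quadrants in $\Pi$ are adjacent
to $L_1$, and $f_{\a_0}\ge0$. Therefore $f_{\a_0}\ge\kappa$ on all of $\Pi$.

In particular, $\Pi$ is covered by cones of the original fan $\Sigma$ that lie in the
support of $b$ and span $\a_0^\perp$. None of these cones crosses $L_1$, because $f_{\a_0}$
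jumps there. Let $b_1$ be obtained from $b'$ by giving each of these cones the value
$\kappa$. Then $b_1$ is balanced along $L_1$, since $v+\kappa n=0$, and it is balanced
elsewhere because $b'$ is.

In both cases, $b_1$ and $b_2=b-b_1$ are nonnegative weights on $\Sigma$, and the
directions of $b_k$ lie in $\ell_k$. Any two planes of a pencil meet, so $b_1^2=b_2^2=0$ by
Lemma \ref{l.vanish}. If $b$ is an integer weight, then the jump $\kappa$ is an integer,
and so $b_1$ and $b_2$ are integer weights. This proves Proposition \ref{p.split}. \qed

\end{document}
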